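# The Fill Radius of Four-manifolds with Uniformly Positive Isotropic Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gromov conjectured that a positive lower bound on the isotropic curvature makes a manifold one-dimensional above a definite scale. We prove this for universal covers of closed four-manifolds whose isotropic curvature is at every point a fixed fraction of the full curvature. No bound on the curvature from above, the volume or the injectivity radius is assumed. The main step is a canonical neighborhood theorem for the Ricci flow with surgery whose constants depend only on the pinching.

## 1. Introduction

A Riemannian four-manifold has **positive isotropic curvature** if
$$R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}>0$$
for all orthonormal four-frames. The condition was introduced by Micallef and Moore [MM]. It is called **uniformly** positive if, for some $\theta>0$,
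$$R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\ \ge\ \theta\,|Rm|>0 \tag{1.1}$$
at every point and for every frame (see [CL]). Condition (1.1) is scale invariant, and it allows the curvature to have very different sizes at different points.

The **fill radius** of a manifold is the infimum of the numbers $D$ such that every null-homotopic loop bounds a disk in its $D$-neighborhood. The **Urysohn 1-width** is the infimum of the numbers $D$ for which there is a continuous map to a graph with fibers of diameter at most $D$. For simply connected three-manifolds, both are controlled by a positive lower bound on the scalar curvature, by the work of Gromov–Lawson [GL] and Schoen–Yau [SY]. Gromov [Gr] conjectured that the isotropic curvature plays this role in higher dimensions. A fill radius bound implies that the fundamental group is virtually free [RW].

The topological side of this picture has been obtained by the Ricci flow with surgery. In dimension four it is due to Hamilton [H3], Chen–Zhu [CZ] and Chen–Tang–Zhu [CTZ]. For higher dimensions see Brendle [B] and Brendle–Tsiamis [BT]. These theorems give no uniform metric bound, because the scale below which the flow is understood depends on the maximum curvature and the injectivity radius of the initial metric. On the metric side, Chow and Wang [CW] estimated the width of even-dimensional bands under assumptions on the cohomology and the boundary. Ding, Huang and Peng [DHP] studied Hamilton's pinching cones under a noncollapsing assumption.

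Our main result is the following.

**Theorem 1.1.** *For every $\theta>0$ there is a constant $C(\theta)$ with the following property. Let $(M^4,g)$ be a closed manifold satisfying (1.1), with scalar curvature $R\ge\sigma>0$. Then every loop in the universal cover $\widetilde M$ bounds a disk in its $C(\theta)\sigma^{-1/2}$-neighborhood. In particular the fill radius of $M$ is at most $C(\theta)\sigma^{-1/2}$.*

By the triangle argument of [GL, Corollary 10.11], such an estimate bounds the diameters of the components of distance spheres. This gives

**Corollary 1.2.** *Under the same assumptions, the Urysohn 1-width of $\widetilde M$ is at most $C'(\theta)\sigma^{-1/2}$.*

This settles Gromov's conjecture for universal covers of closed four-manifolds under (1.1). The constant is not explicit. We claim neither a bound independent of $\theta$ nor a result in higher dimensions.

Let us describe the proof. We show that in a Ricci flow with surgery starting from $\widetilde M$, every point with $R\ge H/t$ has a canonical neighborhood, where $H$ depends **only** on $\theta$. A loop at time $t$ then splits into two kinds of loops. Those of the first kind contract within distance $C\sqrt t$. Those of the second kind survive until time $(1+\kappa)t$, and a disk filling one of them at that time can be carried back at the cost of $C\sqrt t$. These errors form a geometric series.

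The difficulty is that Perelman's noncollapsing theorem gives no uniform constant here. We recover noncollapsing from the pinching itself.

Section 2 recalls the flow with surgery and proves a scale-invariant pinching estimate. Section 3 shows that the pinched ancient solutions are noncollapsed. Section 4 contains the canonical neighborhood theorem, and Section 5 the proof of Theorem 1.1.

**Table of Contents**

1. Introduction
2. Preliminaries
3. Ancient Solutions
   - 3.1 An injectivity radius lemma
   - 3.2 A gradient estimate
   - 3.3 Noncollapsing of pinched ancient solutions
4. The Structure of Solutions at Points of Large Curvature
5. Filling Loops along the Ricci Flow with Surgery

## 2. Preliminaries

With respect to $\Lambda^2=\Lambda^2_+\oplus\Lambda^2_-$, write the curvature operator as
$$Rm=\begin{pmatrix}A&B\\ {}^tB&C\end{pmatrix},\qquad \operatorname{tr}A=\operatorname{tr}C=R/2 .$$
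Let $a_i$ and $c_i$ be the eigenvalues of $A$ and $C$, and $b_i$ the singular values of $B$, all in increasing order. Put
$$\alpha=a_1+a_2,\qquad \gamma=c_1+c_2,\qquad \beta=b_2+b_3 .$$
The least isotropic curvature is $\min\{\alpha,\gamma\}$. So (1.1) places $Rm$, for some $\Lambda=\Lambda(\theta)>1$, in the cone
$$\mathcal C=\{\alpha,\gamma\ge0,\ \ \beta^2\le\Lambda\alpha\gamma,\ \ a_2+a_3\le(\Lambda+1)\alpha,\ \ c_2+c_3\le(\Lambda+1)\gamma\}.$$
This cone is preserved by the Ricci flow on closed manifolds [H3, Section B1]. On it we have $\alpha,\gamma\ge R/(3\Lambda+3)$ and $|Rm|\le \mathrm{const}\cdot R$. From now on $\Lambda$ is fixed, and constants may depend on it.

In moving frames, $(\partial_t-\Delta)Rm=Q(Rm)$. A prime will denote the derivative in the direction $Q(Rm)$, with any choice of eigenvectors or singular vectors held fixed. By [H1] and [H3],
$$\begin{aligned}
a_1'&\ge a_1^2+b_1^2+2a_2a_3, &\alpha'&\ge a_1^2+a_2^2+b_1^2+b_2^2+2a_3\alpha,\\
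b_3'&\le(a_3+c_3)b_3+2b_1b_2, &\beta'&\le(a_3+c_3+2b_1)\beta ,
\end{aligned}\tag{2.1}$$
and likewise for $c_1$ and $\gamma$.

Fix a small absolute constant $\varepsilon$. An **$\varepsilon$-neck of radius $r$** is an open set which, after scaling by $r^{-2}$, is $\varepsilon$-close in $C^{[1/\varepsilon]}$ to $\mathbb S^3\times(-1/\varepsilon,1/\varepsilon)$ with scalar curvature one. We call a point $(x,t)$ **canonical** if
$$|\nabla R|\le\eta R^{3/2},\qquad |\partial_tR|\le\eta R^2 \tag{2.2}$$
at $(x,t)$, and $x$ has a neighborhood $U$ of one of the following types:

(a) an $\varepsilon$-neck;

(b) an open four-ball whose end is an $\varepsilon$-neck;

(c) a closed simply connected component with positive curvature operator.

We also require that $U$ has intrinsic diameter at most $C_1R(x,t)^{-1/2}$, and that $C_2^{-1}\le R/R(x,t)\le C_2$ on $U$. In cases (a) and (b) we require $d(x,\partial U)\ge r/(5\varepsilon)$, where $r$ is the radius of the neck. These properties pass to covering spaces.

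The constants $\eta,C_1,C_2\ge1$ are chosen according to the following results of Chen and Zhu [CZ, Proposition 3.6, Theorem 3.8, Lemma 5.3 and Theorem 5.6].

**Theorem 2.1** (Chen–Zhu). *Let $M^4$ be closed, with free fundamental group, positive isotropic curvature and $R\ge1$. For every $\delta>0$ there is a Ricci flow with finitely many surgeries starting from $M$. It keeps these two curvature conditions, is extinct by time $2$, and has the following properties.*

(i) *There is $R_*$, depending on the initial metric, such that all points with $R\ge R_*$ are canonical.*

(ii) *Every point removed, altered or added by a surgery at time $t$ has $R\ge\delta^{-1}\max\{R_*,1/t\}$. The only exception is that whole closed components with positive curvature operator may be discarded.*

(iii) *After rescaling, the altered and added points lie within a fixed distance of the tip of a cap. The ball of radius $1/\delta$ about this tip satisfies the bound in* (ii) *and is $\delta$-close to the standard cap. The standard cap is a fixed rotationally symmetric metric on $\mathbb R^4$ with $Rm\ge0$, $R>0$ and a cylindrical end.*

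*Moreover, suppose that pointed flows on simply connected manifolds converge smoothly either to the shrinking $\mathbb S^3\times\mathbb R$, or to a complete ancient solution of bounded positive curvature operator which is noncollapsed on all scales and satisfies $a_3\le\Lambda' a_1$, $c_3\le\Lambda' c_1$ and $b_3^2\le a_1c_1$ for some $\Lambda'$. Then the base points are eventually canonical.*

To get (ii) and (iii) one takes the cutoff parameter in [CZ, Theorem 5.6] small enough, which does not affect $R_*$.

We apply the theorem to initial metrics with $Rm\in\mathcal C$ and lift the flow, with its surgeries, to the universal cover. We call the result a **$\delta$-flow** and denote its time slices by $X_t$. Each component of $X_t$ is simply connected and covers a closed manifold.

We also count as a $\delta$-flow, for every $\delta$, the smooth flow of a metric on $\mathbb S^4$ with $Rm>0$, $Rm\in\mathcal C$ and $R\ge1$. It shrinks to a round point [H1], so (i) holds for it.

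On the standard cap we have
$$A=C=\tfrac R6I,\qquad b_3\le\tfrac R6,\qquad Ric<\tfrac R2g. \tag{2.3}$$
The last inequality holds because planes tangent to the orbits have positive curvature. These tensors, normalized by $R=1$, form a compact subset of the interior of $\mathcal C$. Hence $Rm\in\mathcal C$ along every $\delta$-flow with $\delta$ small, which we assume from now on.

We shall need to recognize necks without an injectivity radius bound.

**Lemma 2.2.** *Let $N_k$ be complete simply connected four-manifolds. Assume that each either covers a closed manifold of positive isotropic curvature or has positive curvature operator. Suppose that on balls of radii tending to infinity about $x_k\in N_k$, the curvature tends to that of a fixed round cylinder and all its covariant derivatives tend to zero. Then $(N_k,x_k)$ converges smoothly to $\mathbb S^3\times\mathbb R$.*

**Proof.** By [H3, Sections C2 and C3], $x_k$ is the center of an arbitrarily long and accurate immersed neck, whose self-overlaps are given by isometries of the cylinder. Its two-sided cross-sections are space forms $\mathbb S^3/\Gamma$.

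Such cross-sections are incompressible. For closed manifolds of positive isotropic curvature this is [H3, Theorem C4.1], and the property passes to covers. For open manifolds of positive curvature operator it is shown in the proof of [CZ, Lemma 3.1]. Thus $\Gamma$ is trivial.

Any remaining overlap would produce a closed hypersurface which is one-sided or does not separate. This is impossible in a simply connected manifold, so the neck is embedded. #

For $\mu>0$, consider the conditions
$$a_1,c_1\ge\mu R,\qquad b_3^2\le a_1c_1,\qquad Ric\le(\tfrac12-\mu)Rg. \tag{2.4}$$
They imply $Rm\ge0$, as well as the pinching required at the end of Theorem 2.1.

Let $\mathcal K\subset\mathcal C$ be a closed $O(4)$-invariant cone. We say that $\mathcal K$ is **attracting** if for every $\zeta>0$ there are $K$ and $\delta_0$ such that, on every $\delta$-flow with $\delta\le\delta_0$,
$$\operatorname{dist}(Rm,\mathcal K)\le\zeta R\quad\text{wherever }R\ge K/t .$$
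The constants must not depend on the initial metric.

**Proposition 2.3.** *For some $\mu>0$, the subcone of $\mathcal C$ defined by (2.4) is attracting.*

The algebra behind the first two inequalities is Hamilton's [H3, Section B]. To make it independent of the initial metric we use the induction of B.-L. Chen [Ch], which Cho and Li [CL] applied to ancient solutions.

**Lemma 2.4.** *Let $\mathcal K$ be attracting. For $s\in[0,1]$, let $F_s$ be the minimum of a compact $O(4)$-invariant family of linear functionals which depends continuously on $s$. Assume that*

(1) *$F_0\ge0$ on $\mathcal K$;*

(2) *$F_s>0$ on the standard cap;*

(3) *if $Rm\in\mathcal K\setminus\{0\}$ and $F_s(Rm)=f(Rm)=0$ for a member $f$ of the family, then $f(Q(Rm))>0$.*

*Then $\mathcal K\cap\{F_1\ge0\}$ is attracting.*

**Proof.** By compactness there is $\zeta>0$, independent of $s$, such that
$$f(Q(Rm))\ge\zeta R^2\quad\text{if }\operatorname{dist}(Rm,\mathcal K)\le\zeta R\ \text{ and }-\zeta R\le f(Rm)=F_s(Rm)\le0 .$$
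Suppose that $\mathcal K\cap\{F_s\ge0\}$ is attracting and that $|F_{s'}-F_s|\le\zeta R/2$ on $\mathcal C$. For small $\delta$ and some $K$, we then have $F_{s'}\ge-\zeta R$ and $\operatorname{dist}(Rm,\mathcal K)\le\zeta R$ wherever $R\ge K/t$.

Take $K'>\zeta+K\sup_{\mathcal C}|F_{s'}|/R$. At a first zero of $F_{s'}+K'/t$ we have $R\ge K/t$, and hence $K'/t\le\zeta R$. Extending a minimizing functional $f$ by parallel transport, we get
$$0\ge(\partial_t-\Delta)\big(f(Rm)+K'/t\big)\ge\zeta R^2-K'/t^2>0,$$
which is absurd. The same applies to every larger $K'$, so $F_{s'}\ge-K'/t$ is preserved between surgeries. This inequality holds for small $t$, and it survives the surgeries by (2).

Thus $\mathcal K\cap\{F_{s'}\ge0\}$ is attracting. Finitely many such steps lead from $s=0$ to $s=1$. #

**Proof of Proposition 2.3.** We apply the lemma three times. Each time, condition (2) follows from (2.3).

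*Step 1.* Take $\mathcal K=\mathcal C$ and $F=\min\{a_1,c_1\}-\nu R$, where $\nu$ runs from $-1$ to a small $\mu_1>0$. By (2.1),
$$(a_1-\nu R)'\ge 2a_2a_3-2\nu|Ric|^2\ge \frac{R^2}{18(\Lambda+1)}-2\nu|Ric|^2>0 .$$
The same holds for $c_1$. So $\mathcal K_1=\mathcal C\cap\{a_1,c_1\ge\mu_1R\}$ is attracting.

*Step 2.* On $\mathcal K_1$ use
$$F=\min\big\{(1+2s)\sqrt{\alpha\gamma}-\beta,\ \ (1+3s)\sqrt{a_1c_1}-b_3\big\},$$
where $s$ runs from a large value down to an arbitrary positive one. Here $\sqrt{xy}$ stands for the minimum of $(\lambda x+y/\lambda)/2$ over $\lambda\in[\mu_1,1/\mu_1]$, which has the usual value on $\mathcal K_1$. To check (3), suppose $F=0$.

If the first entry vanishes, we use
$$\frac{\alpha'}{\alpha}\ge2a_3+2b_1+\frac{(a_1-b_1)^2+(a_2-b_2)^2+2a_2(b_2-b_1)}{\alpha},$$
its analogue for $\gamma$, and the bound for $\beta'$. They show that the derivative of this entry is positive unless $a_1=a_2=b_1=b_2=c_1=c_2$. In that case $b_3=(1+4s)a_1$, so the second entry is negative. This contradicts $F=0$.

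If the second entry vanishes, we use
$$\frac{a_1'}{a_1}\ge2a_3+2b_1+\frac{(a_1-b_1)^2+2a_3(a_2-a_1)}{a_1},\qquad
\frac{b_3'}{b_3}\le a_3+c_3+2b_1-\frac{2b_1(b_3-b_2)}{b_3}.$$
The derivative is positive unless $a_1=a_2=b_1=c_1=c_2$ and $b_2=b_3$. In that case $\beta=(1+3s)\sqrt{\alpha\gamma}$, so the first entry is negative, again a contradiction.

Letting $s\to0$, we see that $\mathcal K_2=\mathcal K_1\cap\{b_3^2\le a_1c_1\}$ is attracting.

*Step 3.* On $\mathcal K_2$ we have $Rm\ge0$, so $R/2-Ric(e,e)\ge0$ for unit vectors $e$. If equality holds, then $Rm$ vanishes on $\Lambda^2(e^\perp)$ and the Jacobi operator of $e$ has the eigenvalues $a_i>0$. Then
$$\big(R/2-Ric(e,e)\big)'=\Big(\sum a_i\Big)^2-\sum a_i^2>0 .$$
By compactness, the lemma applies to $F_s=\min_e(R/2-Ric(e,e))-s\mu R$ when $\mu\le\mu_1$ is small. #

## 3. Ancient Solutions

Blow-up limits of $\delta$-flows satisfy (2.4), but they are not known in advance to be noncollapsed. In this section we derive noncollapsing from (2.4).

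### 3.1 An injectivity radius lemma

The second half of the next proof follows the idea of Hamilton's injectivity radius estimate; see [CKL].

**Lemma 3.1.** *Let $N_k$ be as in the first two sentences of Lemma 2.2, and let $x_k\in N_k$ satisfy $\liminf R(x_k)>0$. Suppose that for each $D$ and all large $k$, the ball $B(x_k,D)$ is the final slice of a Ricci flow whose duration and curvature bound depend only on $D$. Suppose also that these flows satisfy (2.4) up to errors tending to zero. Then $\liminf\operatorname{inj}(x_k)>0$.*

**Proof.** We pass to subsequences freely. At points within bounded distance of $x_k$, pull the flows back to small balls by the exponential map. By Shi's estimates we obtain smooth local limit flows, and they satisfy (2.4).

If $R$ vanished at a point of the final slice of a local limit, it would vanish on that whole slice by the strong maximum principle. A finite chain of overlapping balls would then give $R(x_k)\to0$. So $R>0$ on the final slices of all local limits.

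Suppose first that $Rm$ has a null vector on the final slice of some local limit. By Hamilton's strong maximum principle [H1], at slightly earlier times the image of $Rm$ is a parallel proper subalgebra of $so(4)$. Since $a_1,c_1>0$, it is a diagonal $so(3)$, and the metric locally splits off a line. The inequality $b_3^2\le a_1c_1$ makes the other factor round. Thus this local limit is a round cylinder. By chains of overlapping balls, so is every local limit, and Lemma 2.2 finishes the proof.

Otherwise, for each $D$ and large $k$, the sectional curvature on $B(x_k,D)$ is at least some $c(D)>0$. If the diameters are bounded, Klingenberg's theorem for even dimensions applies. If they are not, $(N_k,x_k)$ converges to a noncompact Alexandrov space $(Y,x)$ of nonnegative curvature.

The supremum of the Busemann functions of the rays from $x$ has compact sublevel sets, by the Cheeger–Gromoll argument. So there are a radius $D$ and finitely many rays such that the maximum of their Busemann functions exceeds $2$ on $\partial B(x,D)$. Choose $p_{i,k}\in N_k$ approximating points which go to infinity sufficiently slowly along these rays, and put
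$$\varphi_k=\max_i\big(d(x_k,p_{i,k})-d(\cdot,p_{i,k})\big).$$
Then $\varphi_k$ is 1-Lipschitz, $\varphi_k(x_k)=0$, and $\varphi_k>2$ on $\partial B(x_k,D)$ for large $k$. By the second variation formula and the bound $c(D+1)$, the function $e^{\varphi_k}$ is strictly convex on $B(x_k,D)$.

Suppose there is a very short geodesic loop at $x_k$. Birkhoff's shortening process keeps it in $\{\varphi_k\le1\}\cap B(x_k,D)$, and this set contains no closed geodesic. So the loop contracts to a point through loops that are no longer than it.

The curvature is bounded on $B(x_k,D)$. Hence each of these loops lifts under the exponential map at its base point, and whether the lift closes up is unchanged along the homotopy. The lift of a constant loop closes up, while that of a geodesic loop does not. This contradiction bounds the lengths of geodesic loops at $x_k$ from below. #

### 3.2 A gradient estimate

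In the rest of this section, $(N^4,g(t))$, $t\le0$, is a complete ancient solution with bounded positive curvature operator which satisfies (2.4). Hamilton's Harnack inequality [H2] states that
$$\partial_tR+2\langle\nabla R,V\rangle+2Ric(V,V)\ge0$$
for all $V$. Together with the last inequality of (2.4), it gives
$$P:=\partial_t\log R\ \ge\ (1+2\mu)|\nabla\log R|^2. \tag{3.1}$$
What matters is that the coefficient is strictly greater than one.

**Lemma 3.2.** *There is $C_0=C_0(\mu)$ such that $P(x,t)\le C_0r^{-2}$ whenever $R(\cdot,t)\le r^{-2}$ on $B_t(x,r)$.*

**Proof.** Suppose not. Then there are solutions with $r=1$, $t=0$ and $P(x_k,0)\to\infty$. Since $\partial_tR\ge0$, the curvature is bounded on $B_0(x_k,1)\times[-1,0]$. The usual point selection in this region gives points $(y_k,s_k)$ with $P_k=P(y_k,s_k)\to\infty$, such that $P\le4P_k$ on backward parabolic neighborhoods of radii $L_kP_k^{-1/2}$, where $L_k\to\infty$.

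Rescale by $P_k$ and pull back by the exponential map at $y_k$. The flows converge smoothly to the static flat flow on $\mathbb R^4\times(-\infty,0]$. By (3.1), the functions $u_k=R/R(y_k,s_k)$ satisfy
$$0\le\partial_t\log u_k\le4,\qquad |\nabla\log u_k|\le2 .$$
The tensors $Rm/R(y_k,s_k)$ are therefore locally bounded. They solve linear parabolic systems whose zeroth order coefficients tend to zero smoothly. So $u_k$ subconverges smoothly to a positive solution $u$ of the heat equation with
$$\partial_tu(0,0)=1,\qquad u\,\Delta u\ge(1+2\mu)|\nabla u|^2 .$$

The inequality says that $u^{-2\mu}$ is superharmonic. Hence $u^{-2\mu}(x,0)\ge c(1+|x|)^{-2}$, and for all $t\le 0$
$$0<u(x,t)\le u(x,0)\le C(1+|x|)^{1/\mu}.$$
By the interior derivative estimates, an ancient solution of the heat equation with polynomial growth is a polynomial. This polynomial is bounded in $t$ for each $x$, so it does not depend on $t$. This contradicts $\partial_tu(0,0)=1$. #

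### 3.3 Noncollapsing of pinched ancient solutions

**Proposition 3.3.** *The solution $(N,g(t))$ is $\kappa_0$-noncollapsed on all scales, where $\kappa_0=\kappa_0(\mu)>0$.*

**Proof.** Since $|\pi_1(N)|\le2$, we may assume that $N$ is simply connected. Fix any base point and shift its time to $0$. Let $l(q,\tau)$, $\tau=-t$, be Perelman's reduced distance, and choose $q(\tau)$ with $l(q(\tau),\tau)\le2$. By [P, Section 7] and [Y],
$$|\nabla l|^2+R+|\partial_\tau l|\le\frac{Cl}{\tau},\qquad d^2_{-\tau}(q,q(\tau))\le C\tau\,(l(q,\tau)+1), \tag{3.2}$$
with an absolute constant $C$. These estimates use the Harnack inequality but not noncollapsing. Put
$$m(\tau)=\tau R(q(\tau),-\tau).$$

We claim that for some $c_0=c_0(\mu)>0$ there are arbitrarily large $\tau$ with $m(\tau)>c_0$. Suppose instead that $m\le c_0$ for all large $\tau$, and rescale one such $\tau$ to $1$. By (3.2), the distances $d_{-2}(q(1),q(2))$ and $d_{-4}(q(1),q(4))$ are at most an absolute constant $L_0$. For $L\ge L_0$ and $t\in[-4,-2]$, the integrated Harnack inequality gives
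$$R(\cdot,t)\le e^{2L^2}c_0\quad\text{on }B_t(q(1),2L).$$
Take $c_0=L^{-2}e^{-2L^2}$. Lemma 3.2 and (3.1) then give
$$|\nabla\log R|^2\le\partial_t\log R\le C_0L^{-2}\quad\text{on }B_t(q(1),L),\ \ t\in[-4,-2].$$
Integrate from $(q(2),-2)$ to $(q(1),-2)$, then to $(q(1),-4)$, and then to $(q(4),-4)$. If $L$ is large, we obtain $R(q(4),-4)\ge\frac34R(q(2),-2)$. Thus $m(4\tau)\ge\frac32m(2\tau)$ for all large $\tau$. This is incompatible with $0<m\le c_0$, and the claim follows.

At any time with $m(\tau)>c_0$, rescale by $1/\tau$ about $q(\tau)$. By (3.2) and $\partial_tR\ge0$, every sequence of such rescalings satisfies the hypotheses of Lemma 3.1, even if the solutions and base points vary. Hence
$$\operatorname{Vol}B_{-\tau}(q(\tau),\sqrt\tau)\ge v(\mu)\tau^2$$
for some $v(\mu)>0$. Since $l$ is bounded on this ball, the reduced volume has a lower bound depending only on $\mu$ at arbitrarily large $\tau$. By monotonicity the bound holds for all $\tau$. By [P, Section 7.3], this gives noncollapsing at the base point on all scales. #

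## 4. The Structure of Solutions at Points of Large Curvature

We can now replace the constant $R_*$ of Theorem 2.1 by a universal multiple of $1/t$.

**Theorem 4.1.** *There are $H$ and $\delta_1$, depending only on $\Lambda$, such that in every $\delta$-flow with $\delta\le\delta_1$ all points with $R\ge H/t$ are canonical.*

**Proof.** We follow Perelman's scheme [P, Section 12.1] in the four-dimensional form of [CZ, Theorem 4.1], with Section 3 in place of the noncollapsing hypothesis.

Suppose there are $\delta_k$-flows, $\delta_k\to0$, for which the supremum of $tR$ over non-canonical points tends to infinity. Each supremum is finite by Theorem 2.1(i). Choose a non-canonical point $(x_k,t_k)$ at which $tR$ is at least half of it. Rescale by $Q_k=R(x_k,t_k)$ and shift $t_k$ to $0$.

On the intervals $[-t_kQ_k/2,0]$, whose lengths tend to infinity, the following hold.

- Every point with $R>4$ is canonical.
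- Every point altered or added by surgery has $R\ge1/\delta_k$, because $Q_k<R_*$.
- Every local limit satisfies (2.4), by Proposition 2.3.

*Step 1. Local curvature bounds.* Integrating (2.2), we find $c>0$ such that
$$R\le2(R(y,s)+5)$$
on the backward parabolic neighborhood of radius $c(R(y,s)+5)^{-1/2}$ of a point $(y,s)$, as long as this neighborhood lies in the above time interval. If $R(y,s)$ stays bounded, the neighborhood is untouched by surgery for large $k$. Since $Rm\in\mathcal C$, the full curvature is bounded there too, and Shi's estimates apply.

*Step 2. The injectivity radius at $(x_k,0)$ is bounded below.* If $R\le5$ on balls about $x_k$ of radii tending to infinity, this is Lemma 3.1.

Otherwise, along a subsequence, a nearest point $y_k$ with $R=5$ is at bounded distance from $x_k$. This point is canonical. If its neighborhood is of type (c), Klingenberg's theorem gives the bound. In the other two cases, a path of bounded length joins $x_k$ through $y_k$ to the center of an $\varepsilon$-neck of radius comparable to one. The curvature is bounded along this path, and hence near it by Step 1. Volume comparison carries the volume of the neck back to a ball about $x_k$, which gives the bound.

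*Step 3. The curvature is bounded at bounded distance.* Let $(y_k,s_k)$ be points with $s_k$ and $R(y_k,s_k)$ bounded, and with injectivity radius bounded below. Suppose the curvature is not bounded at bounded distance from them.

On the largest balls on which it stays locally bounded, we get an incomplete limit with $Rm\ge0$. This limit contains a minimizing geodesic of finite length along which $R\to\infty$. The points near its end are centers of necks, since a minimizing geodesic cannot enter and leave a cap.

The union of these necks, completed by one point, is nonnegatively curved in the sense of Alexandrov near that point. By (2.2) and Toponogov's theorem, the radii of the necks are comparable to the distance from it. So by Step 1, a nonflat piece of the tangent cone is the final slice of a smooth flow with $Rm\ge0$. This contradicts the strong maximum principle.

This argument is Step 2 of the proof of [CZ, Theorem 4.1]. It needs noncollapsing only at the base points and on the necks, and we have both.

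Thus the time slices subconverge to a complete limit with $Rm\ge0$. The limit has bounded curvature. Otherwise it would contain $2\varepsilon$-necks of arbitrarily small radius, which is impossible in a complete manifold of nonnegative sectional curvature [CZ, Proposition 2.2].

*Step 4. The limit is ancient.* By Steps 1–3, a subsequence of the flows converges on a maximal interval $(-T,0]$ to a complete flow with bounded curvature on compact subintervals. Suppose $T<\infty$. The Harnack inequality gives $R\le C/(t+T)$. By [P, Lemma 8.3(b)],
$$d_0\le d_t\le d_0+C\quad\text{on }(-T,0].$$

The infimum of $R$ is nondecreasing in time. So for small $c'>0$ there is a point $y$ with $R(y,-T+c')<2$. By Step 1, the corresponding points $y_k$ have bounded curvature and injectivity radius bounded below on $[-T-c',-T+c']$. Step 3 bounds the curvature at bounded distance from $y_k$, uniformly over these times.

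With the distance estimate and Step 1, this extends the convergence to a neighborhood of the slice $t=-T$. That slice is complete, and it has bounded curvature by Step 3. By (2.2) the limit extends past $-T$ with bounded curvature, a contradiction. Hence $T=\infty$.

The limit is a complete nonflat ancient solution of bounded curvature which satisfies (2.4). If its curvature operator has a null vector, it is locally a round cylinder, as in the proof of Lemma 3.1. It is then $\mathbb S^3\times\mathbb R$ by Lemma 2.2. If not, it is noncollapsed on all scales by Proposition 3.3. In both cases the last part of Theorem 2.1 shows that $(x_k,0)$ is canonical for large $k$. This contradiction proves the theorem. #

## 5. Filling Loops along the Ricci Flow with Surgery

We may assume $H\ge100$. Put
$$H_1=20C_2^3H,\qquad \kappa=\frac1{2\eta H_1},$$
and consider a $\delta$-flow with $\delta<\min\{\delta_1,1/(4H_1)\}$. We first decompose its time slices.

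**Lemma 5.1.** *Let $Q\ge H/t$. There is a locally finite family of disjoint embedded three-spheres in $X_t$, each of diameter at most $\sqrt t$ and contained in $\{R\ge Q/2\}$, with the following property. The closure of each complementary component either lies in $\{R\le2C_2Q\}$, or lies in the canonical neighborhood of a point with $R>2C_2Q$.*

**Proof.** Consider all $20\varepsilon$-necks of radius at most $Q^{-1/2}$. Choose a maximal collection whose middle slabs $\mathbb S^3\times[-1,1]$ are disjoint, and take their central spheres. These have diameter at most $10Q^{-1/2}\le\sqrt t$.

Let $R(x)>2C_2Q$, and let $U$ be the canonical neighborhood of $x$. If $U$ is a closed component there is nothing to prove. Otherwise each end of $U$ belongs to an $\varepsilon$-neck of radius $r\le Q^{-1/2}$. The cross-section at distance $r/(10\varepsilon)$ from this end is the center of a $20\varepsilon$-neck. By maximality, its middle slab meets a chosen one.

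Overlapping necks have nearly equal radii and parallel cross-sections [H3, Section C2]. Since $d(x,\partial U)\ge r/(5\varepsilon)$, the corresponding chosen sphere separates $x$ from this end of $U$. Thus every complementary component whose closure contains $x$ has its closure in $U$. #

We call these closures **pieces**. Let $D(t)$ be the fill radius of $X_t$, with $D(t)=0$ if $X_t$ is empty.

Let $D_0\ge0$ be an upper bound for the fill radii of all metrics on $\mathbb S^4$ with $Rm>0$, $Rm\in\mathcal C$ and $R\ge1$. We shall see that it can be taken finite. When the $\delta$-flow is itself the smooth flow of such a metric, we put $D_0=0$ instead.

**Lemma 5.2.** *If neither $t$ nor $t'=(1+\kappa)t$ is a singular time, then*
$$D(t)\le\max\{D(t'),D_0\}+C\sqrt t,$$
*where $C$ depends only on $\Lambda$.*

**Proof.** By Theorem 4.1, $|\partial_t(1/R)|\le\eta$ during $[t,t']$ wherever $R\ge H/t$. The choice of $\kappa$ therefore gives the following.

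$(*)$ Let $H\le H'\le H_1$. If a point has $R\le H'/t$ at one time in $[t,t']$, then it has $R\le2H'/t$ at all times in $[t,t']$ at which it exists.

By Theorem 2.1(ii) and the choice of $\delta$, no surgery in $[t,t']$ affects such a point, unless its whole component is discarded as a component of positive curvature operator.

Let $\omega$ be a loop in $X_t$. Apply Lemma 5.1 with $Q=H/t$, and make $\omega$ transverse to the spheres. Let $W$ be the union of $\omega$ and the spheres which it meets. Then $W$ lies within distance $\sqrt t$ of $\omega$.

The components of $X_t$ are simply connected, so the dual graph of the pieces in each component is a tree. Hence $\omega$ is homotopic in $W$ to a product of conjugates of loops $\omega'\subset W$, each contained in one piece. It suffices to fill each $\omega'$.

If the piece lies in a canonical neighborhood, then $\omega'$ contracts there, in a set of diameter at most $C_1\sqrt t$.

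Otherwise $R\le2C_2H/t$ on $\omega'$, and we follow $\omega'$ forward in time. If it survives until $t'$, put $t''=t'$. If not, let $t''>t$ be a regular time shortly before its component is discarded, so that this component is already closed with $Rm>0$. In both cases, at time $t''$ the loop lies in $\{R\le4C_2H/t\}$. It bounds a disk in its $D_1$-neighborhood, for any $D_1>\max\{D(t'),D_0\}$.

Now apply Lemma 5.1 at time $t''$ with $Q=10C_2H/t$. The new spheres miss $\omega'$, so $\omega'$ lies in one piece $Z$. In either alternative of the lemma, $R\le H_1/t$ on $Z$. Make the disk transverse to $\partial Z$, and replace the subdisks bounded by outermost intersection circles by disks in the corresponding three-spheres. We obtain a disk $E\subset Z$ which bounds $\omega'$ and lies within distance $D_1+2\sqrt t$ of it.

By $(*)$, the disk $E$ exists throughout $[t,t'']$, with $R\le2H_1/t$. By (2.2), the curvature is at most $C/t$ on balls of radius $c\sqrt t$ about its points. For $y\in E$ and $z\in\omega'$, [P, Lemma 8.3(b)] requires a curvature bound only on these balls about $y$ and $z$. Between surgeries it gives
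$$\frac{d}{ds}d_s(y,z)\ge-\frac{C}{\sqrt t}.$$

Just after a surgery, a minimizing geodesic from $y$ to $z$ avoids the altered and added regions. Otherwise it would cross a long neck twice, by Theorem 2.1(iii). So the distance does not jump down at a surgery. Therefore
$$d_t(y,z)\le d_{t''}(y,z)+C\sqrt t .$$
At time $t$, the disk $E$ thus lies within distance $D_1+C\sqrt t$ of $\omega'$. This proves the lemma. #

**Proof of Theorem 1.1.** Choose $t_0\in[2,3]$ so that none of the times $t_j=t_0(1+\kappa)^{-j}$ is singular. Then $D(t_0)=0$, and Lemma 5.2 gives
$$D(t_j)\le D_0+C\sum_{i\ge1}\sqrt{t_i}\le D_0+C^*,$$
where $C^*$ depends only on $\Lambda$. As $j\to\infty$, the metrics $g(t_j)$ converge uniformly to the initial metric. Hence the initial metric has fill radius at most $D_0+C^*$.

Apply this first to the smooth flows on $\mathbb S^4$ with positive curvature operator, for which $D_0=0$. It shows that we may take $D_0=C^*$ for all other $\delta$-flows.

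Now let $M$ be as in the theorem, scaled so that $\sigma=1$. By [CTZ], a finite cover of $M$ is diffeomorphic to $\mathbb S^4$ or to a connected sum of copies of $\mathbb S^3\times\mathbb S^1$. Its fundamental group is free, so Theorem 2.1 provides a $\delta$-flow starting from $\widetilde M$. Thus $\widetilde M$ has fill radius at most $2C^*$. Since $\Lambda$ depends only on $\theta$, the theorem follows. #
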